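\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Rational approximations for digamma values]{Rational approximations for values of the digamma function: the best exponent and the least order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2010, T.~and Kh.~Hessami Pilehrood approximated the numbers $\ln b-\psi(a+1)$ by means of a third-order recurrence, with error of size $\exp(-2\sqrt{2bn})$. For every $r\ge3$ we give explicit approximations that satisfy a recurrence of order $r$, have denominators at most $n!\,e^{O(n)}$, and have error at most $\exp(-Cn^{1-1/r})$. For $r\ge4$ the constant $C$ can be made arbitrarily large, which is new even for Euler's constant. We prove that the exponent $1-1/r$ is best possible when the ratios of the characteristic roots do not depend on $b$, and that no recurrence polynomial in $n$ and $b$ gives a geometric rate independent of $b$. We also prove that no second-order construction holonomic in $b$ exists, for all rational $a$ outside at most two classes modulo $1$.
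\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.} For real $a>-1$ and $b>0$ put
$$
\xi=\xi(a,b)=\ln b-\psi(a+1),\qquad \psi=\Gamma'/\Gamma,
$$
so that $\xi(0,1)$ is Euler's constant $\gamma$. Aptekarev and his collaborators (see \cite{ap}) found a third-order recurrence with polynomial coefficients that has two solutions whose quotient tends to $\gamma$. T.~and Kh.~Hessami Pilehrood \cite[Theorem 1]{hp} extended this to all $a$ and $b$. Their explicit sequences $\tilde p_n,\tilde q_n$ solve a third-order recurrence and satisfy
\begin{equation}\label{old}
\frac{\tilde p_n}{\tilde q_n}-\xi=2\pi e^{-2\sqrt{2bn}}\bigl(1+O(n^{-1/2})\bigr).
\end{equation}

Faster convergence is known for $a=0$. Rivoal \cite{ri} obtained the error bound $\exp(-(\frac92+o(1))b^{1/3}n^{2/3})$ with order three. Van Assche and Wolfs \cite{vw} obtained $\exp(-(4+o(1))b^{1/4}n^{3/4})$ with order four. For $\gamma$ itself, the sums $\sum_k\binom nk^rk!$ of \cite{hp2} give $\exp(-(C_r+o(1))n^{1-1/r})$, where
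$$
C_r=r\bigl(1-\cos(2\pi/r)\bigr).
$$
In all these results the known bound for the denominators has the form $n!\,e^{O(n)}$. Recently Kalisch et al.~\cite{ka} proved convergence to $\gamma$ for an infinite set of third-order recurrences and conjectured it for a set of recurrences of higher order.

We first treat all $a$, $b$ and $r$ at once, with an additional parameter $M$ that raises the constant in the exponent. We write $(a)_k=a(a+1)\cdots(a+k-1)$, $H_k(a)=\sum_{j=1}^k1/(j+a)$, $H_k=H_k(0)$ and $D_n=\operatorname{lcm}(1,\dots,n)$.

\begin{theorem}\label{t1}
Let $r\ge3$ and $M\ge1$ be integers. Put $m=Mn$ and
\begin{gather*}
w_k=\binom nk^2\binom{m+k}{k}^{r-3}\frac{b^k}{(a+1)_k},\qquad q_n=\sum_{k=0}^nw_k,\\
p_n=\sum_{k=0}^nw_k\bigl(H_k(a)+(r-1)H_k-2H_{n-k}-(r-3)H_{m+k}\bigr).
\end{gather*}
Then $p_n$ and $q_n$ solve one homogeneous linear recurrence of order at most $r$ with coefficients in $\Q(a)[n,b]$. With $\kappa=(bM^{r-3})^{1/r}n^{1-1/r}$ we have, as $n\to\infty$,
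$$
q_n=\exp\bigl(r\kappa+O(n^{1-2/r})\bigr),\qquad
\Bigl|\xi-\frac{p_n}{q_n}\Bigr|\le\exp\bigl(-C_r\kappa+O(n^{1-2/r})\bigr).
$$
If $a,b\in\Q$, the denominator of $p_n/q_n$ is at most $n!\,e^{O(n)}$. The implied constants depend on $a,b,r,M$.
\end{theorem}

For $a=0$, $M=1$ and $r=3,4$ these are the sequences of \cite{vw}. The contour integral that we use extends the one in that paper, whose last section also discusses possible further improvements.

The case $r=3$ improves \eqref{old} without raising the order.

\begin{corollary}\label{c1}
For all $a>-1$ and $b>0$, the third-order sequences
$$
q_n=\sum_{k=0}^n\binom nk^2\frac{b^k}{(a+1)_k},\qquad
p_n=\sum_{k=0}^n\binom nk^2\frac{b^k}{(a+1)_k}\bigl(H_k(a)+2H_k-2H_{n-k}\bigr)
$$
satisfy $|\xi-p_n/q_n|\le\exp(-\frac92b^{1/3}n^{2/3}+O(n^{1/3}))$.
\end{corollary}

For example, $b=1/8$ and $a=-3/4,\,-1/4$ give $\gamma\pm\pi/2$ with error at most $\exp(-(\frac94+o(1))n^{2/3})$, in place of the rate $e^{-\sqrt n}$ of \cite{hp}.

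{\it Remark.} The sequences of Corollary \ref{c1} can be computed for $n\ge1$ from
\begin{equation}\label{sys}
\begin{split}
(n+a)z_n&=\bigl(3n^2-3n+1+a(2n-1)\bigr)y_{n-1}-(3n+a-b-2)z_{n-1}+(n-1)^2y_{n-2},\\
(n+a)y_n&=(3+2a/n)z_n-(3n+a-b-1)y_{n-1}+z_{n-1}.
\end{split}
\end{equation}
The initial values $(y_0,z_0)=(1,0)$ give $y_n=q_n$, and $(y_0,z_0)=(0,1)$ give $y_n=p_n$.

Taking $M$ large, we obtain the following.

\begin{corollary}\label{c2}
Let $r\ge4$, $C>0$, and let $a>-1$, $b>0$ be rational. Some recurrence of order at most $r$ gives approximations to $\xi$ with denominators at most $n!^{1+o(1)}$ and error $O(\exp(-Cn^{1-1/r}))$.
\end{corollary}

Thus for $\gamma$ the constant $4$ of \cite{vw} and the constants $C_r$, $r\ge4$, of \cite{hp2} can be replaced by any number. Passing to a subsequence would not achieve this, since it raises the power of $n!$ in the denominator bound.

\medskip
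{\bf 2.} The paper \cite{hp} ends with two questions, asked there for $\gamma$. Can the order be lowered to two? Can the convergence be made geometric? Geometrically convergent rational approximations to $\gamma$ are known if no recurrence is required \cite{al}, and so is an inhomogeneous second-order recurrence \cite{hp3}. We consider both questions in the setting of \eqref{old}, where the recurrence is homogeneous and $b$ is a parameter.

A \emph{family of order $r$} over a field $K\subset\CC$ is a pair of sequences $p_n,q_n\in K(b)$, $q_n\ne0$, both of which satisfy, for large $n$,
\begin{equation}\label{rec}
A_r(n,b)y_{n+r}+\dots+A_0(n,b)y_n=0,\qquad A_j\in K[n,b],\quad A_0A_r\ne0.
\end{equation}
The formal solutions of \eqref{rec} have $y_{n+1}/y_n\sim c_i(b)n^{\mu_i}$, $i=1,\dots,r$. The slopes $\mu_i$ and the characteristic roots $c_i$ are read off the Newton polygon. The family has \emph{constant root ratios} if $c_i/c_j$ is independent of $b$ whenever $\mu_i=\mu_j$. It is \emph{holonomic} if each of $p_n$, $q_n$ satisfies a nonzero linear differential equation in $b$, of any order, with coefficients in $K[n,b]$. Creative telescoping supplies such equations for the usual hypergeometric sums and hyperexponential integrals.

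The families of Theorem \ref{t1} have both properties. The recurrence displayed in \cite{hp} for $a=0$ also has constant root ratios: its values of $c_in^{\mu_i}$ are $4n^2$, $4n^2$ and $b^2/16$.

We measure the error on $r$ consecutive indices by
$$
\varepsilon_n=\frac{\max_{0\le j<r}|q_{n+j}\xi-p_{n+j}|}{\max_{0\le j<r}|q_{n+j}|}.
$$
If no $q_{n+j}$ vanishes at $b$, then $\varepsilon_n\le\max_{j}|\xi-p_{n+j}/q_{n+j}|$.

\begin{theorem}\label{t2}
Fix $a>-1$ and a family of order $r\ge2$ over $\CC$.

$(i)$ If the family has constant root ratios, then for every $b$ in a dense open subset of $(0,\infty)$ there is $C$ such that
\begin{equation}\label{low}
\varepsilon_n\ge\exp(-Cn^{1-1/r})\quad\text{for all large }n.
\end{equation}

$(ii)$ For an arbitrary family and each $\eta\in(0,1)$ there is $R$ such that, for every $b$ in a dense open subset of $(R,\infty)$, we have $\varepsilon_n\ge\eta^n$ for all large $n$.
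\end{theorem}

So for each $r\ge3$ the best exponent for families of order $r$ with constant root ratios is exactly $1-1/r$. In particular, the families of Theorem \ref{t1} have order exactly $r$. For order two we need no assumption on the roots or on the speed of convergence.

\begin{theorem}\label{t3}
For rational $a>-1$ the following are equivalent.

$(i)$ Some holonomic family of order two over $\Qb$ satisfies $p_n/q_n\to\xi(a,b)$ for all rational $b$ in an open interval of the positive axis.

$(ii)$ $\psi(a+1)=\alpha+\ln\beta$ for some real algebraic numbers $\alpha$ and $\beta>0$.

\noindent The numbers $a$ with these properties, if there are any, all lie in $\frac12\Z$ or all lie in one class modulo $\Z$.
\end{theorem}

\begin{corollary}\label{c3}
For all rational $a>-1$ outside at most two classes modulo $\Z$, the least order of a holonomic family over $\Qb$ converging to $\ln b-\psi(a+1)$ is three.
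\end{corollary}

Finally, we identify what it would take to violate \eqref{low} for a single number. Let $\mathcal H$ be the ring of sums $\sum u_n$, where $u_n\in\Qb$ decreases at least geometrically and satisfies a linear recurrence over $\Qb[n]$. These are essentially the regular holonomic constants; see \cite{hk}.

\begin{proposition}\label{p1}
The following are equivalent.

$(i)$ For some rational $a>-1$, $b>0$, there are algebraic solutions $p_n$ and $q_n\ne0$ of a recurrence of some order $r\ge2$ over $\Qb[n]$ for which \eqref{low} holds with no $C$.

$(ii)$ $\gamma$ is a quotient of two elements of $\mathcal H$.

$(iii)$ For all rational $a>-1$, $b>0$, there are algebraic solutions of a recurrence over $\Qb[n]$ whose quotient tends to $\xi(a,b)$ at least geometrically.
\end{proposition}

This is modelled on a result of Fischler and Rivoal \cite{fr} on $G$-functions. The idea of studying $\gamma$ through the monodromy of $\gamma+\ln b$, which underlies Theorems \ref{t2} and \ref{t3}, is familiar from the theory of exponential motives \cite{fj}.

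\section{Auxiliary lemmas}

The first lemma follows from Stirling's formula and, near the negative axis, the reflection formula.

\begin{lemma}\label{l1}
If $|t|\le N/2$, then $\Gamma(N+1+t)=N!\,N^te^{O(1+|t|^2/N)}$. If $\alpha>0$ is fixed and $0\le\arg t\le\pi$, then
$$
|\Gamma(t+\alpha)|^{-1}\le(2+|t|)^{O(1)}\,|e^{t-t\log t}|.
$$
For real $t\ge0$ there is a lower bound of the same form.
\end{lemma}

The second is the classical formal normal form of a difference system. We use it for $k=\CC$ and for $k=\overline{\CC(b)}$, which is isomorphic to $\CC$ as a field.

\begin{lemma}[Turrittin; see \cite{cf} and {\cite[Ch.~6]{ps}}]\label{l2}
Let $A\in GL_r(k(n))$. There are $d\ge1$ and $T\in GL_r(k((n^{-1/d})))$ such that $\Lambda(n)=T(n+1)^{-1}A(n)T(n)$ is block diagonal with blocks $\lambda(n)(I+J/n)$. Here $J$ is a nilpotent Jordan matrix and
$$
\lambda(n)=cn^{\mu}\bigl(1+\alpha_1n^{-1/d}+\dots+\alpha_dn^{-1}\bigr),\qquad c\in k^*,\quad \alpha_j\in k,\quad\mu\in\tfrac1d\Z.
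$$
The diagonal entries $\lambda_1,\dots,\lambda_r$ are unique up to their order and to changes in the coefficients $\alpha_d$.
\end{lemma}

The substitution $n^{1/d}\mapsto\zeta n^{1/d}$, $\zeta^d=1$, fixes $A$ and multiplies $\alpha_j$ by $\zeta^{-j}$. By uniqueness, a nonzero $\alpha_j$ has at most $r$ such multiples. So the reduced denominator of $j/d$ is at most $r$, and
\begin{equation}\label{ram}
\Lambda(n)=\operatorname{diag}(c_in^{\mu_i})\bigl(I+O(n^{-1/r})\bigr).
\end{equation}

\section{Rational approximations for $\ln b-\psi(a+1)$}

For integers $n,m\ge0$ define the entire function
$$
w(t)=\Bigl(\frac{n!}{\Gamma(t+1)\Gamma(n+1-t)}\Bigr)^2\Bigl(\frac{(t+1)_m}{m!}\Bigr)^{r-3}\frac{\Gamma(a+1)\,b^t}{\Gamma(t+a+1)}
$$
and put $G(t)=\pi^2w(t)/\sin^2\pi t$. The only poles of $G$ are $0,1,\dots,n$, and
\begin{equation}\label{ratio}
\frac{G(t+1)}{G(t)}=\frac{b\,(t-n)^2(t+m+1)^{r-3}}{(t+1)^{r-1}(t+a+1)}.
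\end{equation}
Let $E_{n,m}$ be the sum of the residues of $G$, and let $E_n=E_{n,Mn}$.

\begin{lemma}\label{l3}
We have $E_n=q_n\xi-p_n$. If $a,b\in\Q$, then $p_n$ and $q_n$ have a common denominator of size $n!\,e^{O(n)}$.
\end{lemma}

\begin{proof}
The residue at $k$ is $w'(k)$. We have $w(k)=w_k$ and
$$
w'(k)/w(k)=2H_{n-k}-2H_k+(r-3)(H_{m+k}-H_k)+\xi-H_k(a),
$$
which gives the identity. Let $a=u/v$ with $v\ge1$, and let $v'$ be the denominator of $b$. Then $(vv')^n(a+1)_nw_k\in\Z$. The harmonic sums become integers after multiplication by $D_N$, where $N=\max(m+n,u+vn)$. The integer $(vv')^n(a+1)_nD_N$ has size $n!\,e^{O(n)}$.
\end{proof}

\begin{lemma}\label{l4}
The sequences $p_n,q_n$ form a holonomic family over $\Q(a)$ of order $r'\le r$. For all but countably many complex $b$, each nonzero solution of the recurrence satisfies $\ln\max_{j<r'}|y_{n+j}|=o(n)$.
\end{lemma}

\begin{proof}
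The operator $\theta=b\,d/db$ multiplies $G$ by $t$. The sum of the residues is unchanged by $t\mapsto t+1$. Hence \eqref{ratio} and the definition of $w$ give
\begin{gather}
\theta^{r-1}(\theta+a)E_{n,m}=b\,(\theta-n)^2(\theta+m+1)^{r-3}E_{n,m},\label{ode}\\
E_{n,m}=\Bigl(1-\frac{\theta}{n+1}\Bigr)^2E_{n+1,m},\qquad
E_{n+1,m+M}=\prod_{i=1}^M\Bigl(1+\frac\theta{m+i}\Bigr)^{r-3}E_{n+1,m}.\label{cont}
\end{gather}
The coefficients of $\ln b$, that is, the sums $\sum_kw_k$, obey the same relations. So $q_n$ and $E_n$ satisfy differential equations of the required kind, and therefore so does $p_n=q_n\xi-E_n$.

Let $m=Mn$, $\nu=n^{1-1/r}$ and $e_j=\nu^{-j}\theta^jE_{n+1,m}$. The coefficient of $\theta^i$ on the right of \eqref{ode} is $O(n^{r-1-i})=O(\nu^{r-i})$. Apply powers of $\theta$ to \eqref{ode} with $n+1$ in place of $n$. By induction, each fixed $e_j$ is a combination of $e_0,\dots,e_{r-1}$ with bounded coefficients. By \eqref{cont}, each of the vectors $(\nu^{-j}\theta^jE_n)_{j<r}$ and $(\nu^{-j}\theta^jE_{n+1})_{j<r}$ is then obtained from $(e_j)_{j<r}$ by a matrix $I+O(\nu/n)$.

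Thus $Y_n=(\theta^jE_n)_{j<r}$ satisfies a system $Y_{n+1}=A(n,b)Y_n$ with entries in $\Q(a)(n,b)$, and $A$ is conjugate by $\operatorname{diag}(\nu^j)$ to $I+O(n^{-1/r})$. A fundamental matrix of this system and its inverse therefore have norm $e^{o(n)}$. The vector $(\theta^jq_n)_{j<r}$ is another solution.

The first coordinates of $Y_n,\dots,Y_{n+r}$ are $r+1$ linear forms in $Y_n$. The first linear dependence among them is a recurrence of order $r'\le r$ for $E_n$ and $q_n$, and hence for $p_n$. Its companion system is a quotient of our system by a rational map of full rank. So its fundamental matrix and the inverse also have norm $e^{o(n)}$.
\end{proof}

{\it Remark.} Let $r=3$, let $y$ be $E$ or $q$, and put $X=n-\theta$ and $z_n=Xy_n$. By \eqref{cont},
$$
X^2y_n=n^2y_{n-1},\quad X^2(X-1)y_n=n^2z_{n-1},\quad X^2(X-1)^2y_n=n^2(n-1)^2y_{n-2}.
$$
Substituting these in \eqref{ode} and in its image under $X$ gives \eqref{sys}. The initial values come from $q_0=1$ and $E_0=\xi$.

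\begin{lemma}\label{l5}
As $n\to\infty$,
$$
q_n=\exp\bigl(r\kappa+O(n^{1-2/r})\bigr),\qquad
|E_n|\le\exp\bigl(r\kappa\cos(2\pi/r)+O(n^{1-2/r})\bigr).
$$
\end{lemma}

\begin{proof}
Note that $\kappa^r=bn^2m^{r-3}$ and $\kappa^2/n\asymp n^{1-2/r}$. For $\re t\ge0$ the ratio \eqref{ratio} is $O((n+|t|)^{r-1}|t|^{-r})$. So there is a constant $K>2$ such that, for large $n$,
\begin{equation}\label{tail}
\text{the ratio \eqref{ratio} has modulus at most }1/2\text{ when }\re t\ge K\kappa.
\end{equation}
For $\im u\ge0$ put $f(u)=r\re(u-u\log u)-2\pi\im u$. By Lemma \ref{l1},
$$
w_k=\exp\bigl(\kappa f(k/\kappa)+O(n^{1-2/r})\bigr),\qquad 0\le k\le2K\kappa.
$$
On the positive axis $f$ has maximum $f(1)=r$. The terms $w_k$ are positive, and $w_{k+1}/w_k$ is given by \eqref{ratio}. Together with \eqref{tail}, this proves the formula for $q_n$.

Next, we choose a path $\mathcal L$ from the real axis to infinity on which $f\le r\cos(2\pi/r)$. Let $\omega=e^{2\pi i/r}$.

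For $r\ge4$, the path begins with the segment $[0,\omega]$. There
$$
f(s\omega)=r\cos(2\pi/r)(s-s\ln s)\le r\cos(2\pi/r).
$$
For $r=3$, it begins with the arc of the unit circle from $-1$ to $i$. Since
$\frac d{d\varphi}f(e^{i\varphi})=(3\varphi-2\pi)\cos\varphi$, the maximum on this arc is $f(\omega)=3\cos(2\pi/3)$. In both cases the path continues horizontally to the right. On that ray $\partial f/\partial(\re u)=-r\ln|u|\le0$.

Now take the path $t=\kappa u-\delta$, $u\in\mathcal L$, together with its mirror image in the real axis. Choose $\delta\in[0,1)$ so that the two meet at a point of $\frac12+\Z$. This contour surrounds $[0,\infty)$, and its distance from $\Z$ is bounded below. So $|\sin\pi t|^{-2}=O(e^{-2\pi|\im t|})$ on it. On the upper half, for $\re t\le2K\kappa$, Lemma \ref{l1} gives
$$
|G(t)|\le\exp\bigl(\kappa f(t/\kappa)+O(n^{1-2/r})\bigr),\qquad \kappa f(t/\kappa)=\kappa f(u)+O(\ln n).
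$$
Further to the right, $G$ decreases geometrically by \eqref{tail}. The lower half is symmetric. The integral of $G$ over the contour equals $2\pi iE_n$, and the bound follows.
\end{proof}

Lemmas \ref{l3}--\ref{l5} prove Theorem \ref{t1}.

\section{Properties of recurrences with a parameter}

From now on $p_n,q_n$ is an arbitrary family and $E_n=q_n\xi-p_n$. We regard $\xi$ as a multivalued analytic function of $b\ne0$. Write \eqref{rec} as $Y_{n+1}=A(n,b)Y_n$ for $n\ge n_0$, where $Y_n=(y_n,\dots,y_{n+r-1})^{\mathsf T}$ and $n_0$ is large. We identify a solution with $Y_{n_0}$.

Given $N\ge2$, truncate the series $T$ of Lemma \ref{l2} far enough, and put $Y_n=T(n)Z_n$. Then
\begin{equation}\label{nf}
Z_{n+1}=\Lambda(n)\bigl(I+O(n^{-N})\bigr)Z_n,\qquad \|T(n)^{\pm1}\|\le n^{O(1)}.
\end{equation}
Only finitely many algebraic functions of $b$ occur in $\Lambda$ and in the truncated $T$. So, outside a finite set of $b$, they are locally holomorphic and the estimates are locally uniform.

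Let $\Sigma$ be the closure of the set consisting of this finite set, the point $0$, the poles of the initial values of $p$ and $q$, and the zeros of $A_0(n,\cdot)A_r(n,\cdot)$ for $n\ge n_0$. Points outside $\Sigma$ are called \emph{regular}. When needed, we add to $\Sigma$ finitely many points, and the zeros (for large $n$) of finitely many other polynomials in $n$ and $b$, with their limit points. The set $\Sigma$ is countable and has finitely many limit points. Hence removing it from a domain leaves a domain, and all but countably many circles with a given centre avoid it.

The \emph{types} at a regular point $b$ are the pairs $(\mu_i,|c_i(b)|)$, ordered lexicographically. Part $(i)$ of the next lemma is Poincar\'e's classical argument.

\begin{lemma}\label{l6}
Let $r\ge2$.

$(i)$ At a regular point, each nonzero solution satisfies
$$
\ln\|Y_n\|=\mu_i\ln n!+n\ln|c_i|+O(n^{1-1/r})
$$
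for one of the types, which we call the type of the solution. The same holds for recurrences without a parameter.

$(ii)$ Suppose that on a disc of regular points the $s$ lowest types are strictly lower than the others. Then the solutions of these types, together with zero, form an $s$-dimensional space that depends holomorphically on $b$.
\end{lemma}

\begin{proof}
Use the maximum norm. By \eqref{ram} and \eqref{nf},
$$
Z^{(i)}_{n+1}=c_in^{\mu_i}\bigl(Z_n^{(i)}+O(n^{-1/r})\|Z_n\|\bigr).
$$
If $n$ is large and a coordinate of $Z_n$ attains the norm, then no coordinate of lower type attains the norm of $Z_{n+1}$. So the highest type attaining the norm is nondecreasing in $n$, hence eventually constant. From then on $\|Z_{n+1}\|=|c_i|n^{\mu_i}(1+O(n^{-1/r}))\|Z_n\|$. This proves $(i)$.

For $(ii)$, split $Z=(Z^-,Z^+)$ into low and high coordinates. Locally in $b$ there is $n_1$ such that, for $n\ge n_1$, the inequality $\|Z_n^+\|\ge\|Z_n^-\|$ passes from $n$ to $n+1$. So nonzero solutions with $Z^+_{n_2}=0$ have $\|Z_n^+\|<\|Z_n^-\|$ for $n_1\le n\le n_2$. They therefore form a graph $Z_{n_1}^+=F_{n_2}(b)Z_{n_1}^-$, where $F_{n_2}$ is holomorphic and has norm at most $1$.

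By Montel's theorem a subsequence of the $F_{n_2}$ has a holomorphic limit. Solutions on its graph satisfy $\|Z_n^+\|\le\|Z_n^-\|$ for all $n\ge n_1$, so they have low type. Every other solution is the sum of one of these and a nonzero solution with $Z^-_{n_1}=0$, and the latter has high type.
\end{proof}

For the families of Theorem \ref{t1}, Lemmas \ref{l4} and \ref{l6} give $\mu_i=0$ and $|c_i|\equiv1$. So their characteristic roots are constant, as claimed in the Introduction.

Now let $r=2$. Put $R_n=p_n/q_n$ and $W_n=p_{n+1}q_n-p_nq_{n+1}$. Put also $\Pi_i(n)=\prod_{n_1\le k<n}\lambda_i(k)$, with $n_1$ large. By the discussion after Lemma \ref{l2}, we have $\lambda_1/\lambda_2=\rho\,n^\mu(1+\sigma n^{-1/2}+O(1/n))$ with $\rho,\sigma$ algebraic in $b$. Thus
\begin{equation}\label{logr}
\ln|\lambda_1/\lambda_2|=\mu\ln n+\ln|\rho|+n^{-1/2}\re\sigma+O(1/n).
\end{equation}
If $R_n\to\xi$, then $p,q$ are independent over $\CC(b)$, since $\xi$ is not a rational function. Taking determinants in \eqref{nf} then gives $|W_n|=n^{O(1)}|\Pi_1\Pi_2|$ at regular points.

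\begin{lemma}\label{l7}
Suppose that $r=2$ and $R_n(b)\to\xi$ for all rational $b$ in an open interval $\mathcal I\subset(0,\infty)$. After renumbering the $\lambda_i$, there are $\delta>0$ and a disc $U$ of regular points on which
\begin{equation}\label{dom}
|\lambda_1/\lambda_2|\le1-\delta n^{-1/2}\quad\text{for large }n
\end{equation}
and $R_n\to\xi$ uniformly. At each point of $U$, every solution not proportional to $E$ satisfies $|y_n|=n^{O(1)}|\Pi_2(n)|$.
\end{lemma}

\begin{proof}
We first record three consequences of \eqref{nf}, of the kind used in Levinson's theorem (cf.~\cite{bl}). They hold uniformly on compact sets where their hypotheses hold uniformly, once $N$ is large enough. In (a) and (b), $\Lambda$ is diagonal. In that case the formal matrix $T$ satisfies $T_{2j}(n)=\lambda_j(n)T_{1j}(n+1)$, so $T_{11}T_{12}\ne0$. In the Jordan case, $T_{11}\neq0$ for the same reason.

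(a) Let $|\lambda_1/\lambda_2|\le1+O(1/n)$. Then $\|Z_n\|\le n^{O(1)}|\Pi_2|$, with an exponent independent of $N$. So $Z_n^{(2)}/\Pi_2$ has summable increments and tends to a limit $\ell_2(y)$.

(b) Let \eqref{dom} hold. Then $Z_n/\Pi_2$ is bounded. Starting from $Z_n=(0,1)^{\mathsf T}$ at a large index shows that $\ell_2\ne0$. The quantity $x_n=Z^{(1)}_n/\Pi_2$ satisfies $|x_{n+1}|\le(1-\delta n^{-1/2})|x_n|+O(n^{-N})$, so $x_n=O(n^{1-N})$. Hence
$$
y_n=T_{12}(n)\Pi_2(n)\bigl(\ell_2(y)+o(1)\bigr),\qquad R_n\to\ell_2(p)/\ell_2(q).
$$

(c) Let $|\lambda_1/\lambda_2|=1+O(1/n)$, and put $\Phi_n=\Lambda(n-1)\cdots\Lambda(n_1)$. Then $\|\Phi_n\|\,\|\Phi_n^{-1}\|\le n^{O(1)}$. So $\Phi_n^{-1}Z_n$ tends to a limit $(\ell_1(y),\ell_2(y))^{\mathsf T}$, and $\ell_1,\ell_2$ are independent. Let $(\phi_1,\phi_2)$ be the first row of $T(n)\Phi_n$. Then $R_n$ converges on the Riemann sphere exactly when $\phi_1/\phi_2$ does.

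In the Jordan case, $\phi_2/\phi_1=T_{12}/T_{11}+\ln n+O(1)\to\infty$. In the diagonal case, $\phi_1/\phi_2\sim h\rho^ne^{2\sigma\sqrt n}n^\tau$ with $h,\tau$ holomorphic in $b$. This has a finite nonzero limit only if $\rho=1$ and $\sigma=\tau=0$. Therefore, wherever $R_n\to\xi$, one of
\begin{equation}\label{three}
\ell_1(E),\qquad \ell_2(E),\qquad h\ell_1(E)+\ell_2(E)
\end{equation}
vanishes. The third is needed only in the diagonal case, at points where $\rho=1$ and $\sigma=0$.

Suppose that $\mu$, $\ln|\rho|$ and $\re\sigma$ vanish identically in complex $b$; this covers the Jordan case. Then (c) applies, for all branches, on a thin regular annulus centred at $0$ and meeting $\mathcal I$. One of the functions \eqref{three} has non-isolated zeros there, so it vanishes identically. After finitely many turns around $0$, the algebraic functions in \eqref{nf} return to their initial branches, and so do $\ell_1,\ell_2,h$. But $E$ changes by a nonzero multiple of $q$. So a nonzero functional vanishes on both $E$ and $q$, which is impossible.

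Thus $\Lambda$ is diagonal. If the three quantities do not all vanish on $\mathcal I$, then \eqref{dom} holds on a subinterval after renumbering, and $\ell_2(E)=0$ there by (b). If they all vanish on $\mathcal I$, then $\rho$ or $\sigma$ is nonconstant. By (c) and continuity, $\ell_1(E)\ell_2(E)=0$ on a subinterval. After shrinking and renumbering we again have $\ell_2(E)=0$ on a subinterval.

By \eqref{logr}, there is a closed half-disc with diameter in this subinterval on which (a) applies, and in whose interior \eqref{dom} holds locally. Indeed, take the first of $\mu$, $\ln|\rho|$, $\re\sigma$ that is not identically zero. If it is negative on the subinterval, any small half-disc will do. Otherwise it vanishes there, and near a point where its gradient is nonzero it is at most $-\delta'|\im b|$ on one side, for some $\delta'>0$. If this function is $\ln|\rho|$, then also $\re\sigma\le O(|\im b|)$, which is enough.

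The function $\ell_2(E)$ is continuous on the half-disc, holomorphic inside, and zero on the diameter. So it vanishes identically. Now apply (b) on a small interior disc.
\end{proof}

In the next lemma we identify sequences that agree for large $n$, and a prime denotes $d/db$. A sequence in $\Qb(b)$ is holonomic if its derivatives span a finite-dimensional space over $\Qb(n,b)$. This property is preserved by sums, products and shifts. A matrix $A\in GL_s(\Qb(n,b))$ is \emph{irreducible} if no nonzero proper space of rows over $\Qb(n,b)$ is stable under $v(n)\mapsto v(n+1)A(n)$. The lemma is an elementary case of the integrability results of \cite{hs}.

\begin{lemma}\label{l8}
Let $Y_{n+1}=A(n)Y_n$, where $A$ is irreducible and $Y\ne0$ has holonomic entries. Then there is a matrix $B$ over $\Qb(n,b)$ such that $\tilde Y'-B\tilde Y$ is a solution whenever $\tilde Y$ is.
\end{lemma}

\begin{proof}
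Let $\mathcal M_j$ be the span of the entries of $Y,Y',\dots,Y^{(j)}$, with $\mathcal M_{-1}=0$. Modulo $\mathcal M_{j-1}$, the vector $Y^{(j)}$ satisfies the same system as $Y$. So the linear relations among its entries form a stable space of rows. Hence $\mathcal M_j/\mathcal M_{j-1}$ has dimension $s$ or $0$.

Let $l\ge1$ be the first index where the dimension is $0$. Then $Y^{(l)}=\sum_{j<l}B_jY^{(j)}$, and the entries of $Y,\dots,Y^{(l-1)}$ are independent. Compare the coefficients of $Y_n^{(l-1)}$ in $Y_{n+1}^{(l)}=(AY_n)^{(l)}$. For $B=B_{l-1}/l$ this gives $B(n+1)A=AB(n)+A'$, which implies the claim.
\end{proof}

\section{Proof of Theorem 2}

$(i)$ The ordering of the types does not depend on $b$. So Lemma \ref{l6} gives a flag
$$
0=V_0(b)\subset V_1(b)\subset\dots\subset V_l(b)=\CC^r,
$$
holomorphic on $\CC\setminus\Sigma$, in which $V_i\setminus V_{i-1}$ consists of the solutions of the $i$th type. The flag is single-valued because it is defined by growth. Let $i\ge1$ be least such that $p,q\in V_i(b)$ for all regular $b$.

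Suppose that the points $b>0$ with $E\in V_{i-1}(b)$ accumulate at a regular point. Then $E\in V_{i-1}$ along every analytic continuation. One turn around $0$ replaces $E$ by $E+2\pi\sqrt{-1}\,q$. Hence $q$, and then $p$, lie in $V_{i-1}$ identically, contrary to the choice of $i$.

So on a dense open subset of $(0,\infty)$ the solution $E$ is nonzero and its type is at least that of $q$. Lemma \ref{l6}$(i)$ gives \eqref{low}.

$(ii)$ The $c_j$ are algebraic functions, so $|c_j(b)|\sim\gamma_j|b|^{\nu_j}$ as $b\to\infty$, with $\gamma_j>0$. Group the indices according to the triple $(\mu_j,\nu_j,\gamma_j)$. For $|b|>R$ with $R$ large, the types in different groups are strictly ordered, in a way independent of $b$. The groups thus define a single-valued holomorphic flag on $\{|b|>R\}\setminus\Sigma$.

By the argument above, on a dense open subset of $(R,\infty)$ the group of $E$ is at least that of $q$. Within a group, $|c_j/c_k|>\eta$ once $R$ is large enough. Lemma \ref{l6}$(i)$ completes the proof. \qed

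\section{Proof of Theorem 3}

If $(ii)$ holds, take $q_n=1$ and
\begin{equation}\label{series}
p_n=-\alpha+2\sum_{k=0}^{n-1}\frac{x^{2k+1}}{2k+1},\qquad x=\frac{b-\beta}{b+\beta}.
\end{equation}
This is a family of order two converging to $\xi$. It is holonomic because $p_n'=(1-x^{2n})/b$.

Now assume $(i)$, and take $U$ from Lemma \ref{l7}. We shall find $b_*\in\Qb^{\,*}$ at which some branch of $\xi$ takes an algebraic value. Taking real parts then gives $(ii)$.

\subsection*{The point $b_*$}
Let $\Omega$ be a domain meeting $U$, at whose regular points the two types are distinct. On $\Omega\cap U$ the line of solutions of lower type is spanned by $E$. By Lemma \ref{l6}$(ii)$, this line is holomorphic on $\Omega\setminus\Sigma$. So $\xi$ has a single-valued branch on $\Omega\setminus\Sigma$, and $E$ spans the lower line throughout. In particular, $\Omega$ contains no punctured neighbourhood of $0$ or $\infty$. It follows that
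\begin{equation}\label{alt}
\mu=0,\quad\text{and $\rho$ is either nonconstant or a constant of modulus }1.
\end{equation}

Suppose that $\rho$ is nonconstant. The roots $c_1,c_2$ satisfy a quadratic equation over $\Qb(b)$, so $\rho+1/\rho$ is a nonconstant element of $\Qb(b)$. Let $\Omega$ be a component, meeting $U$, of the preimage of $\mathbb P^1\setminus[-2,2]$ under this function. It maps onto that set, so it contains a pole $b_*$ of the function. By the above, $b_*\ne0,\infty$. Thus $b_*\in\Qb^{\,*}$, we have $|\rho|<1$ on $\Omega$, and $\rho(b_*)=0$.

\subsection*{The irreducible case}
Apply Lemma \ref{l8} to the companion matrix $A$. There are $\omega_{ij}\in\Qb(b)$ with
\begin{align*}
p_n'&=B_{11}p_n+B_{12}p_{n+1}+\omega_{11}p_n+\omega_{12}q_n,\\
q_n'&=B_{11}q_n+B_{12}q_{n+1}+\omega_{21}p_n+\omega_{22}q_n.
\end{align*}
Hence
$$
R_n'=B_{12}W_n/q_n^2+\omega_{12}+(\omega_{11}-\omega_{22})R_n-\omega_{21}R_n^2.
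$$
On $U$ the first term tends to $0$, while $R_n\to\xi$ and $R_n'\to1/b$. Since $\xi$ is transcendental over $\CC(b)$, we get $\omega_{12}=1/b$, $\omega_{21}=0$ and $\omega_{11}=\omega_{22}$. For $g_n=R_n-\xi=-E_n/q_n$ this means
\begin{equation}\label{gp}
g_n'=B_{12}(n,b)\,W_n/q_n^2.
\end{equation}
Here $B_{12}\ne0$, because $1/b$ has no rational primitive.

Both $q$ and $E$ satisfy $y_n'=(B_{11}+\omega_{11})y_n+B_{12}y_{n+1}$. Differentiating and using \eqref{rec}, we see that they solve one second-order differential equation over $\Qb(n,b)$. So the Schwarzian derivative of $g_n$ lies in $\Qb(n,b)$. Let $S(n,b)$ be its denominator. By \eqref{gp} we also have
\begin{equation}\label{cross}
\frac{g_n'g_{n+1}'}{(g_{n+1}-g_n)^2}=B_{12}(n,b)B_{12}(n+1,b)\frac{W_{n+1}}{W_n}\in\Qb(n,b)^*.
\end{equation}
As a function of $b$, this has degree at most a constant $D$.

For $b_0\ne0$, let $d_n=d_n(b_0)$ be the local degree at $b_0$ of $g_n$ as a map to $\mathbb P^1$. The left side of \eqref{cross} is unchanged when one M\"obius transformation is applied to both functions. So, in computing its order at $b_0$, we may assume both are finite there. If $g_n(b_0)\ne g_{n+1}(b_0)$, the order is $d_n+d_{n+1}-2$. If the values agree and $d_n\ne d_{n+1}$, it is $|d_{n+1}-d_n|-2$. Therefore
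\begin{equation}\label{step}
|d_{n+1}-d_n|\le D+2,\qquad\text{and}\quad R_{n+1}(b_0)=R_n(b_0)\ \text{ if }d_n>D+1.
\end{equation}

The coefficient of $(b-b_0)^{-2}$ in the Schwarzian derivative is $(1-d_n^2)/2$. So $d_n=1$ unless $S(n,b_0)=0$. Call $b_0$ \emph{fixed} if $S(\cdot,b_0)\equiv0$. There are finitely many fixed points, and they are algebraic.

At a point that is not fixed, $d_n=1$ at least once in every $\deg S+1$ steps. By \eqref{step}, $d_n$ is bounded there, uniformly in $b_0$. At a fixed point, $d_n^2$ is a rational function of $n$ for large $n$. So the integers $d_n$ are eventually constant or eventually strictly increasing. In the latter case we call $b_0$ a \emph{node}. At a node $d_n\ge n-O(1)$, and by \eqref{step} the value $R_n(b_0)$ is eventually a constant $v\in\Qb\cup\{\infty\}$.

\emph{A node exists.} The rational differential $dg_n$ has poles at $0$ and $\infty$. If there were no node, it would have a bounded number of zeros, counted with multiplicity, and so a bounded number of poles. Then $\deg R_n$ would be bounded, and the limit $\xi$ would be a rational function.

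\emph{A node determines the lower solution.} Let $b_0$ be a node. Put $F_n=p_n-(v+\log(b/b_0))q_n$ near $b_0$, or $F_n=q_n$ if $v=\infty$. By \eqref{gp}, the function
$$
X_n=F_n^2/(B_{12}W_n)
$$
equals $(g_n-g_n(b_0))^2/g_n'$ or $1/g_n'$, respectively. It has a zero of order $d_n+1$ at $b_0$, and a pole of order at most $d_n(b)-1$ at any other point $b$.

Take a small disc about $b_0$ that has regular boundary and contains neither $0$ nor another fixed point. For some constant $l$, the function $S^lX_n$ is holomorphic in the disc. Since $\mu=0$, it is at most $C^n$ on the boundary. By Schwarz's lemma, $|X_n(b)|\le2^{-n}$ for each regular $b$ close enough to $b_0$ and all large $n$. Since $|W_n|=n^{O(1)}|\Pi_1\Pi_2|$, Lemma \ref{l6} shows that the types at such $b$ are distinct and that $F$ has the lower one. By \eqref{alt}, $\rho$ is nonconstant, so $b_*$ is defined.

\emph{The point $b_*$ is a node.} Otherwise $S^l/g_n'=S^lq_n^2/(B_{12}W_n)$ is holomorphic in a small disc about $b_*$ for some constant $l$. By the maximum principle it is at most $C^n$ there. But on $\Omega\setminus\Sigma$ the solution $q$ is independent of $E$, so it has the higher type. Hence $\limsup|q_n^2/W_n|^{1/n}=1/|\rho(b)|$. This is unbounded as $b\to b_*$, a contradiction.

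Near $b_*$, the solutions $E$ and $F$ therefore span the same line. So $v$ is finite and $\xi(a,b_*)=v\in\Qb$.

\subsection*{The reducible case}
Now some nonzero row $u$ over $\Qb(n,b)$ has $u(n+1)A(n)$ proportional to $u(n)$. Choose a nonzero solution $y$ over $\Qb(b)$ with $u(n)Y_n=0$ at one large index. This equation then holds at all later indices, so $y_{n+1}/y_n\in\Qb(n,b)^*$. Take $z\in\{p,q\}$ independent of $y$, and put
$$
\tilde R_n=z_n/y_n,\qquad t_n=\tilde R_{n+1}-\tilde R_n.
$$
Then $\tilde R_n$ is a fixed M\"obius transform of $R_n$ over $\Qb(b)$. Let $\tilde\xi$ be the same transform of $\xi$.

Up to a factor in $\Qb(b)$, we have $t_n=W_n/(y_ny_{n+1})$. So $t_{n+1}/t_n\in\Qb(n,b)$. On a subdisc of $U$, the solution $y$ is not proportional to $E$, and Lemma \ref{l7} gives $|t_n|=n^{O(1)}|\Pi_1/\Pi_2|$. Since $\mu=0$, it follows that
$$
t_{n+1}/t_n=\tilde\rho(b)\bigl(1+O(1/n)\bigr),\qquad \tilde\rho\in\Qb(b),\quad|\tilde\rho|=|\rho|.
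$$
By \eqref{dom}, $t_n$ decreases faster than any power of $n$, which forces $|\tilde\rho|<1$ on that subdisc. By \eqref{alt}, $\rho$ is nonconstant, so $b_*$ is defined and $\tilde\rho(b_*)=0$. On $\Omega\setminus\Sigma$ the sequence $\tilde R_n$ converges locally uniformly at a geometric rate. By analytic continuation its limit is $\tilde\xi$.

The sequences $y$ and $W$ are holonomic. Lemma \ref{l8} with $s=1$ shows that $y_n'/y_n$ and $W_n'/W_n$ lie in $\Qb(n,b)$, and hence so does $t_n'/t_n$. Let $S(n,b)$ now be the product of their denominators and the leading coefficient of a differential equation for $z$. All zeros and poles of $t_n$, and all poles of $\tilde R_n$, are zeros of $S(n,\cdot)$.

Define fixed points as before. At any other point, at least once in every $\deg S+1$ steps, $t_n$ has order $0$ and $\tilde R_n$ is holomorphic. The order of $t_n$ changes by a bounded amount at each step. So at these points the orders of $t_n$, and then the pole orders of $\tilde R_n$, are uniformly bounded.

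Take a small disc about $b_*$ with regular boundary, containing no other fixed point, no other zero of $\tilde\rho$, and no other pole of $\tilde\xi$. The winding number of $t_n$ on the boundary is $n\ord_{b_*}\tilde\rho+O(1)$. The zeros and poles other than $b_*$ contribute $O(1)$. Hence $\ord_{b_*}t_n\ge n-O(1)$, and $\tilde R_n$ converges formally to some $\hat\xi\in\Qb((b-b_*))$.

For some constant $l$, the function $(b-b_*)^lS^l(\tilde R_n-\tilde\xi)$ is holomorphic in the disc. It tends to $0$ geometrically on the boundary. If $\hat\xi\ne\tilde\xi$, then for large $n$ its first nonzero Taylor coefficient has a fixed index and is a nonzero polynomial in $n$. This contradicts Cauchy's estimate. So $\tilde\xi$, and therefore $\xi$, has algebraic Laurent coefficients at $b_*$. In particular $\xi(a,b_*)\in\Qb$.

\subsection*{The exceptional values of $a$}
Property $(ii)$ depends only on $a$ modulo $\Z$. For rational $x\in(0,1]$, Gauss's formula has the form
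\begin{equation}\label{gauss}
\psi(x)+\gamma=-\frac\pi2\chi(x)+\sum_j\alpha_j\ln\beta_j,
\end{equation}
where $\alpha_j$ and $\beta_j>0$ are algebraic, $\chi(x)=\cot\pi x$ for $x<1$, and $\chi(1)=0$. Suppose that $\psi(x)$ and $\psi(y)$ both have the form in $(ii)$. Then $\pi(\chi(x)-\chi(y))$ is a $\Qb$-linear combination of $1$ and real logarithms of algebraic numbers.

Baker's theorem \cite[Theorem 2.1]{ba} says that $\Q$-linearly independent logarithms of algebraic numbers are, together with $1$, linearly independent over $\Qb$. Apply it to $\log(-1)$ and a basis of the span of those real logarithms. It gives $\chi(x)=\chi(y)$. So $x=y$ or $\{x,y\}=\{\frac12,1\}$. \qed

\medskip
A family of order one has constant quotient. So Corollary \ref{c3} follows from Theorem \ref{t3}, Corollary \ref{c1} and Lemma \ref{l4}.

\section{Proof of Proposition 1}

Let $F\in\Qb[[x]]$ be convergent and satisfy a linear differential equation over $\Qb(x)$. At small algebraic points, $F$ and its derivatives take values in $\mathcal H$. The transition matrices of the equation between nearby nonsingular algebraic points have entries in $\mathcal H$. Hence every analytic continuation of $F$ takes values in $\mathcal H$ at nonsingular algebraic points. In particular, $\mathcal H$ contains all logarithms of algebraic numbers. By \eqref{gauss}, $\xi(a,b)-\gamma\in\mathcal H$ for rational $a,b$.

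So $(ii)$ makes $\xi(a,b)$ a quotient of two series of the kind defining $\mathcal H$. Their partial sums satisfy a common recurrence, which gives $(iii)$. Clearly $(iii)$ implies $(i)$.

Assume $(i)$. By Lemma \ref{l6}$(i)$, the solution $E$ is eventually zero or has lower type than $q$. Let $j/d$ be the slope of $q$. For a suitable residue $i$ modulo $d$, put
$$
Q(x)=\sum_n\frac{q_{dn+i}}{n!^{\,j}}x^n,\qquad P(x)=\sum_n\frac{p_{dn+i}}{n!^{\,j}}x^n.
$$
Then $Q$ has a finite positive radius of convergence, and $\xi Q-P$ has a larger one. Both $P$ and $Q$ satisfy differential equations over $\Qb(x)$. So $Q$ has a singular point $x_0\in\Qb$ on its circle of convergence, and $\xi Q-P$ is holomorphic at $x_0$.

Let $\Delta$ denote the change of a function along a small loop about $x_0$. Then $\Delta P=\xi\,\Delta Q$. If $\Delta Q\ne0$, evaluation at a suitable algebraic point writes $\xi$ as a quotient of elements of $\mathcal H$. If $\Delta Q=0$, then $(x-x_0)^lQ$ has a nonzero residue at $x_0$ for some $l\ge0$. In that case we apply the same argument to the primitives of $(x-x_0)^lP$ and $(x-x_0)^lQ$ that vanish at $0$. This proves $(ii)$. \qed

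\section{Concluding remarks}

Compared with \eqref{old}, Corollary \ref{c1} keeps the order and the size of the denominator bound, and raises the exponent from $1/2$ to $2/3$. Theorems \ref{t2} and \ref{t3} show that, in the classes of families considered there, the exponent cannot be raised further at order three, and the order cannot be lowered, apart from the possible exceptional values of $a$.

These results do not prove that any $\xi(a,b)$ is irrational, since a subgeometric error cannot offset factorial denominators. They also leave open the two questions of \cite{hp} for a recurrence designed for the single number $\gamma$. A negative answer to either would imply that $\gamma$ is irrational. Likewise, by \eqref{series}, removing the hypothesis on root ratios from Theorem \ref{t2}$(i)$ for families over $\Qb$, or excluding $a=0$ in Theorem \ref{t3}, would imply that $\gamma$ is transcendental. Proposition \ref{p1} reduces the question of speed to one statement. If $\gamma$ is not a quotient of elements of $\mathcal H$, then the exponent $1-1/r$ of Theorem \ref{t1} is optimal for every rational pair $(a,b)$ and among all recurrences of order $r$ over $\Qb[n]$.

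\end{document}
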